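\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Tl}{\mathbb{T}^3_\ell}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{Solvability of the time-harmonic and multiharmonic Maxwell-Kerr system for arbitrarily large currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In view of the self-focusing of continuous laser radiation, we consider Maxwell's equations on $\R^3$ in an absorbing, focusing Kerr medium that is driven by a time-periodic current. The fields may contain any finite set of harmonics, so that the classical time-harmonic curl-curl model and third harmonic generation are both included.

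Since absorption is linear, the power balance only bounds the electric field in $L^2$. This bound is supercritical with respect to scaling and is compatible with filaments of arbitrarily high intensity.

We prove that all finite energy solutions nevertheless obey an energy bound that is polynomial in the size of the current. As a consequence, a solution exists for every current in $H(\dv)$, without smallness or symmetry assumptions, and it can be reached from the zero field along a continuum of solutions. The medium may be anisotropic and inhomogeneous, under a geometric condition on the Kerr coefficient that holds, in particular, if this coefficient is constant.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Self-focusing, filamentation and frequency conversion of intense light \cite{Boyd,CGT,Fibich} are caused by the Kerr effect, that is, by an increase of the refractive index with intensity. In the paraxial approximation, beams above a critical power can collapse. Whether the underlying time-harmonic field equations remain solvable at all power levels is a long-standing question; see \cite{BFT,Fibich} for a discussion and for numerical evidence on the scalar Helmholtz model.

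Here we address this question for the full three-dimensional Maxwell system with linear absorption,
\begin{equation}\label{Maxwell}
\partial_t\bigl(\varepsilon E+\kappa N(E)\bigr)+\sigma E+J=\curl H,\qquad \partial_t H=-\curl E\qquad\text{in }\R^3 .
\end{equation}
The unknowns are the electric and magnetic fields $E$, $H$. The current $J$, the permittivity $\varepsilon$, the conductivity $\sigma$ and the Kerr coefficient $\kappa>0$ are given, and the permeability is normalized to one. We fix a period $T=2\pi/\omega$ and a finite nonempty set $\mathcal{M}$ of positive integers. At each point in space, $E$, $H$ and $J$ are supposed to lie in
\begin{equation}\label{V}
V=V_0^3,\qquad V_0=\Bigl\{t\mapsto\Re\sum_{m\in\mathcal{M}}a_m e^{-\imath m\omega t}\,:\,a_m\in\mathbb{C}\Bigr\}.
\end{equation}
With $\Pi$ the $L^2(0,T)$ orthogonal projection onto $V$, the main example of a nonlinearity is $N(E)=\Pi\bigl((E\cdot E)E\bigr)$. It leads to
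\begin{itemize}
\item the time-harmonic model, $\mathcal{M}=\{1\}$, in which the complex amplitude $\hat E$ solves
\begin{equation}\label{harmonic}
\curl\curl\hat E-(\omega^2\varepsilon+\imath\omega\sigma)\hat E
-\omega^2\kappa\Bigl(\tfrac12|\hat E|^2\hat E+\tfrac14(\hat E\cdot\hat E)\overline{\hat E}\Bigr)=\imath\omega\hat J;
\end{equation}
\item multiharmonic models, such as $\mathcal{M}=\{1,3\}$ for third harmonic generation.
\end{itemize}
Our assumptions also cover the cycle-averaged Kerr law, for which the term containing $\hat E\cdot\hat E$ in \eqref{harmonic} is absent.

Existence results for time-harmonic Kerr media with prescribed excitation are, as far as we know, perturbative in the three-dimensional vectorial case; see \cite{AssylbekovZhou} for small boundary data and \cite{Mandel} for small solutions on the whole space. Variational methods yield nontrivial solutions of lossless and source-free curl-curl problems, see \cite{BDPR,BartschMederski,BenciFortunato,Mederski}, but the absorption term destroys this variational structure. The large data results closest to ours concern scalar equations. Chen, Ev\'equoz and Weth \cite{CEW} use a priori bounds and topological methods for the nonlinear Helmholtz equation with linearly bounded or defocusing nonlinearities. Mandel and Reichel \cite{MandelReichel} prove a priori bounds for the damped and driven focusing cubic equation in one space dimension.

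The obstacle in the focusing case is that the magnetic and the Kerr energy enter with opposite signs when the equation is tested with $E$. What remains is the power balance, which bounds $E$ in $L^2$ only. The principal part of the system is invariant under $E\mapsto rE(r\,\cdot)$, so the critical space is $L^3$. Heuristically, a self-trapped filament of width $r$ and amplitude $1/r$ contributes an amount of order one per unit length to $\int|E|^2$, however small $r$ is, whereas it contributes $r^{-2}$ to $\int|E|^4$. A second difficulty is the kernel of the curl operator, due to which the gradient part of $E$ solves a quasilinear system of $4$-Laplace type.

Our proof uses the $L^2$ bound to limit the total \emph{length} of the region of high intensity. This region can then be enclosed by spheres on which the field is moderate, and a localized Pohozaev identity bounds the energy inside. The cubic nonlinearity in three dimensions is the borderline case for this argument, since a set of finite length may come arbitrarily close to every sphere. We deal with this by a merging procedure in which the relative gaps between clusters are shown to be summable.

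In summary, we
\begin{itemize}
\item derive an a priori energy bound for all finite energy solutions of \eqref{Maxwell}, \eqref{V};
\item prove existence for currents of any size, for arbitrarily weak linear absorption and without any nonlinear absorption or saturation;
\item show that a continuum of solutions joins the zero field to a solution for the given current.
\end{itemize}

Several of the tools are borrowed. The elimination of the gradient part by convexity is used in \cite{BartschMederski,BenciFortunato}, and Pohozaev's identity \cite{Pohozaev} for curl-curl equations in \cite{Mederski}. The difference quotient technique is the one for $p$-harmonic functions, see \cite{BojarskiIwaniec}. The selection of points in Lemma~\ref{lem:cores} is the doubling argument of \cite{PQS}, and the merging of balls goes back to Jerrard \cite{Jerrard} and Sandier \cite{Sandier}. Testing with time derivatives in a trigonometric ansatz space, so that total derivatives drop out over a period, is used for nonlinear acoustics in \cite{Kaltenbacher}.

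The assumptions and theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:apriori} contains the a priori estimates and Section~\ref{sec:existence} the existence proofs.

\subsection*{Notation and auxiliary facts}
\paragraph{Function spaces}
On $V$ and $V_0$ we use the inner product $\ip{v}{w}=\frac1T\int_0^Tv\cdot w\,dt$, whose norm is from now on denoted by $|\cdot|$. On these finite dimensional spaces, $\partial_t$ is skew-symmetric and invertible. Fields are regarded as $V$-valued functions of $x$, and integrals are taken with respect to $x$.

By $\M$ we denote either $\R^3$ or the torus $\Tl=\R^3/\ell\mathbb{Z}^3$ with $\ell\geq10$. Functions on $\Tl$ are identified with periodic functions on $\R^3$, with fundamental cell $Q_\ell=[-\ell/2,\ell/2]^3$. The energy space is
\[
W(\M)=\{E\in L^2(\M;V)\cap L^4(\M;V)\,:\,\curl E\in L^2(\M;V)\}.
\]
Smooth compactly supported fields are dense in it, by truncation and mollification. We write $\tau_hw=w(\cdot+h)-w$.

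\paragraph{Constants}
Positive constants $c$, $C$ may depend on $V$, $N$, $\varepsilon$, $\sigma$, $\kappa$, but not on $J$, on $\ell$ or on the solution, unless this is indicated. The same applies to the symbol $O(\cdot)$.

\paragraph{Standard results}
Besides Sobolev embeddings, interior $L^q$ estimates for the Laplacian and the Helmholtz decomposition in $L^q(\M)$, $1<q<\infty$, we use the following.
\begin{itemize}
\item Vitali's lemma: A family of balls with bounded radii has a disjoint subfamily whose five-fold enlargements cover the union of the family.
\item Nikolskii's embedding: In three dimensions, local bounds on $\|w\|_{L^2}$ and $|h|^{-1/2}\|\tau_hw\|_{L^2}$ imply local bounds on $\|w\|_{L^q}$ for every $q<3$.
\item The Browder-Minty theorem: A continuous, strictly monotone and coercive map from a reflexive Banach space to its dual is bijective.
\item The theorems of Leray-Schauder and Borsuk \cite{Deimling,Mawhin}: Let $X$ be a Banach space and let $\mathcal{T}:[0,1]\times X\to X$ be continuous and map bounded sets to precompact sets. Assume that $\mathcal{T}(0,\cdot)$ is odd and that $\{(\theta,v):v=\mathcal{T}(\theta,v)\}$ is bounded. Then this set has a compact connected subset that meets both $\theta=0$ and $\theta=1$.
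\end{itemize}

\section{Main results}\label{sec:main}

We impose the following conditions on the medium.
\begin{itemize}
\item[(A1)] $\varepsilon$ and $\sigma$ are bounded Lipschitz functions on $\R^3$, whose values are symmetric linear maps on $V$ that commute with $\partial_t$ and are uniformly positive definite.
\item[(A2)] $N$ is the gradient of a function $F\in C^2(V)$ that is invariant under time shifts and satisfies
\[
F(sv)=s^4F(v),\qquad F''(v)[w,w]\geq c\,|v|^2|w|^2\qquad(s\in\R,\ v,w\in V).
\]
\item[(A3)] $\kappa:\R^3\to\R$ is Lipschitz, constant outside some ball $B_{R_\kappa}(0)$, and for some $\kappa_0>0$
\begin{equation}\label{nontrap}
\kappa\geq\kappa_0,\qquad \kappa+x\cdot\nabla\kappa\geq\kappa_0\quad\text{a.e.}
\end{equation}
\end{itemize}
Condition (A1) admits a different Hermitian tensor for each harmonic, hence anisotropy and dispersion. Condition (A3) holds for every positive constant $\kappa$. Condition (A2) holds for the cycle-averaged law $F(v)=\frac14|v|^4$. It also holds for $F(v)=\frac1{4T}\int_0^T(v\cdot v)^2\,dt$, which gives $N(v)=\Pi((v\cdot v)v)$. Indeed, in this case $F''(v)[w,w]\geq\frac1T\int_0^T(v\cdot v)(w\cdot w)\,dt$, which is positive on the compact set $|v|=|w|=1$ because nonzero trigonometric polynomials have only finitely many zeros per period.

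On $\Tl$ we take $\ell>4R_\kappa$ and extend $\kappa|_{Q_\ell}$ periodically. We also replace $\varepsilon$, $\sigma$ by the periodic extensions of
\[
\eta_\ell\varepsilon+(1-\eta_\ell)\,\mathrm{id},\qquad \eta_\ell\sigma+(1-\eta_\ell)\,\mathrm{id},
\]
where $\eta_\ell\in C_c^\infty(B_{\ell/2}(0);[0,1])$ equals one on $B_{\ell/4}(0)$ and $|\nabla\eta_\ell|\leq1$. Then (A1) holds uniformly in $\ell$.

A \emph{finite energy solution} is a field $E\in W(\M)$ that, together with $H=-\partial_t^{-1}\curl E$, satisfies \eqref{Maxwell} in the sense of distributions. Its energy is measured by
\[
\mathcal{E}(E)=\|E\|_{L^2(\M)}^2+\|H\|_{L^2(\M)}^2+\|E\|_{L^4(\M)}^4 .
\]
The first theorem, proved in Section~\ref{sec:apriori}, bounds all such solutions.

\begin{theorem}\label{thm:apriori}
Assume (A1)--(A3). There exist $C_*$, $C>0$ with the following property. Let $\Lambda\geq0$, let $\M=\R^3$ or $\M=\Tl$ with $\ell\geq C_*(1+\Lambda^2)$, and let
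\begin{equation}\label{Lambda}
\|J\|_{L^2(\M)}+\|\dv J\|_{L^2(\M)}\leq\Lambda .
\end{equation}
Then every finite energy solution satisfies $E,H\in H^1_{loc}$ and
\begin{equation}\label{enest}
\mathcal{E}(E)\leq C\Lambda^2(1+\Lambda)^{62}.
\end{equation}
Moreover, $\sup_x\|E\|_{H^1(B_1(x))}\leq C(\Lambda)$.
\end{theorem}

We have not tried to optimize the exponent in \eqref{enest}. The main result, proved in Section~\ref{sec:existence}, is existence for arbitrary currents.

\begin{theorem}\label{thm:existence}
Assume (A1)--(A3). For every $J\in L^2(\R^3;V)$ with $\dv J\in L^2(\R^3;V_0)$, the system \eqref{Maxwell} has a finite energy solution on $\R^3$.

More precisely, there is a compact connected set $\mathcal{K}\subseteq[0,1]\times L^2(\R^3;V)$ that contains $(0,0)$ and meets $\{1\}\times L^2(\R^3;V)$, such that for each $(\theta,E)\in\mathcal{K}$ the field $E$ is a finite energy solution with current $\theta J$.
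\end{theorem}

It is deduced from its spatially periodic counterpart.

\begin{theorem}\label{thm:torus}
Assume (A1)--(A3) and \eqref{Lambda} on $\M=\Tl$, where $\ell\geq C_*(1+\Lambda^2)$. Then the assertions of Theorem~\ref{thm:existence} hold with $\Tl$ in place of $\R^3$.
\end{theorem}

\begin{remark}\label{rem:limits}
Our constants depend on the lower bound of $\sigma$ and on the set $\mathcal{M}$. We therefore make no claim about lossless media or about the instantaneous Kerr law with infinitely many harmonics. Condition \eqref{nontrap} provides the sign in the Pohozaev identity. It excludes a bounded Kerr body in a linear background, and this case remains open as well.
\end{remark}

\section{A priori estimates; proof of Theorem~\ref{thm:apriori}}\label{sec:apriori}

Throughout this section, $E$ is a finite energy solution and \eqref{Lambda} holds.

\subsubsection*{Variational formulation and power balance}
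We set
\[
L=\varepsilon+\sigma\partial_t^{-1},\qquad f=\partial_t^{-1}J,\qquad D=LE+\kappa N(E)+f .
\]
Then \eqref{Maxwell} reads $D=\partial_t^{-1}\curl H$. In particular,
\begin{equation}\label{second}
\curl\curl E=-\partial_t^2D,\qquad \dv D=0,
\end{equation}
and by density
\begin{equation}\label{weak}
\int_\M\ip{D}{\varphi}=-\int_\M\ip{H}{\partial_t^{-1}\curl\varphi}\qquad\text{for all }\varphi\in W(\M).
\end{equation}
The maps $\varepsilon\partial_t$ and $\sigma\partial_t^{-1}$ are skew-symmetric, so that
\begin{equation}\label{Lprop}
\ip{Lv}{v}=\ip{\varepsilon v}{v},\qquad \ip{Lv}{\partial_tv}=-\ip{\sigma v}{v}.
\end{equation}
From (A2) we obtain
\begin{equation}\label{Nprop}
\begin{aligned}
&\ip{N(v)}{v}=4F(v)\geq c|v|^4,\qquad \ip{N(v)}{\partial_tv}=0,\\
&\ip{N(v)-N(w)}{v-w}\geq c(|v|+|w|)^2|v-w|^2,\\
&|N(v)-N(w)|\leq C(|v|+|w|)^2|v-w| .
\end{aligned}
\end{equation}
For a bounded Lipschitz function $\eta$, we insert $\varphi=\eta\,\partial_tE$ into \eqref{weak}. Since $\ip{H}{\curl E}=-\ip{H}{\partial_tH}=0$, this gives
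\begin{equation}\label{Poynting}
\int_\M\eta\,\ip{\sigma E+J}{E}=\int_\M\ip{H}{\nabla\eta\times E}.
\end{equation}
The choice $\eta=1$ yields
\begin{equation}\label{mass}
\|E\|_{L^2(\M)}\leq C\Lambda .
\end{equation}

\subsubsection*{Local regularity}
Fix $c_0\in(0,1]$ with $c_0^{3/2}\leq\omega$ and $8c_0\|\nabla\kappa\|_{L^\infty}\leq\kappa_0$, and let
\[
r_0=c_0(1+\Lambda)^{-2/3}.
\]
\emph{Rescaling by $r\in(0,r_0]$ about $x_0$} means passing to
\[
(E_r,H_r,D_r,L_r,\kappa_r,f_r)(y)=(rE,\,r^2H,\,r^3D,\,r^2L,\,\kappa,\,r^3f)(x_0+ry).
\]
This preserves the equations. As $|\partial_t^{-1}v|\leq|v|/\omega$, we have
\begin{equation}\label{scaled}
\begin{aligned}
&\ip{L_rv}{v}\geq cr^2|v|^2,\qquad |L_r|+|\nabla L_r|\leq Cr^2,\qquad|\nabla\kappa_r|\leq C,\\
&\|f_r\|_{L^2}\leq1,\qquad\|\dv f_r\|_{L^2}\leq r .
\end{aligned}
\end{equation}
On the torus, the last line refers to any ball whose diameter before rescaling is less than $\ell$.

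\begin{lemma}\label{lem:local}
If $r\leq r_0$ and $r\int_{B_{2r}(x_0)}|E|^4\leq a$, then $E,H\in H^1(B_r(x_0))$ and
\[
\|E_r\|_{L^{12}(B_1)}+\|H_r\|_{L^2(B_1)}+\|(r+|E_r|)\nabla E_r\|_{L^2(B_1)}\leq C(a).
\]
\end{lemma}

\begin{proof}
We rescale and drop the index $r$, so that $\int_{B_2}|E|^4\leq a$. In this proof, local bounds refer to compact subsets of $B_2$, and constants may depend on $a$ and on these subsets.

Let $1_{B_2}E=v+\nabla\phi$ be the Helmholtz decomposition in $L^4(\R^3)$. By \eqref{second},
\begin{equation}\label{Poisson}
\Delta v=\partial_t^2D\quad\text{in }B_2 .
\end{equation}
Since $D$ is bounded in $L^{4/3}(B_2)$, the field $v$ is locally bounded in $W^{2,4/3}\subseteq W^{1,12/5}\subseteq L^{12}$. This gives the bound on $H=-\partial_t^{-1}\curl v$. By interpolation, it also gives the local estimate
\begin{equation}\label{half}
\|\tau_hv\|_{L^4}\leq\|\tau_hv\|_{L^{12/5}}^{1/2}\|\tau_hv\|_{L^{12}}^{1/2}\leq C|h|^{1/2}.
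\end{equation}
Moreover, $\|\tau_h\phi\|_{L^4}\leq C|h|$.

Let $\chi\in C_c^\infty(B_2;[0,1])$, let $h$ be small, and put $\mu=r+|E|+|E(\cdot+h)|$. We split $\tau_hD=D_1+D_2+\tau_hf$, where
\[
D_1=L\tau_hE+\kappa\,\tau_h(N(E)),\qquad D_2=(\tau_hL)E(\cdot+h)+(\tau_h\kappa)N(E(\cdot+h)).
\]
By \eqref{Nprop} and \eqref{scaled},
\[
\ip{D_1}{\tau_hE}\geq c\mu^2|\tau_hE|^2,\qquad|D_1|\leq C\mu^2|\tau_hE|,\qquad|D_2|\leq C|h|\mu^3 .
\]
We test $\dv\tau_hD=0$ with $\zeta=\chi^2\tau_h\phi$, whose gradient is
\[
\nabla\zeta=\chi^2\tau_hE+\chi Z,\qquad Z=2(\tau_h\phi)\nabla\chi-\chi\tau_hv .
\]
The contribution of $D_2$ is at most $C|h|\,\|\mu\|_{L^4}^2\|\mu\nabla\zeta\|_{L^2}$, with norms over the support of $\chi$. For the source term we have
\[
\Bigl|\int\ip{\tau_hf}{\nabla\zeta}\Bigr|=\Bigl|\int\ip{\dv f}{\tau_{-h}\zeta}\Bigr|\leq r|h|\,\|\nabla\zeta\|_{L^2}\leq|h|\,\|\mu\nabla\zeta\|_{L^2}.
\]
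Hence the finite quantity $Y=\|\chi\mu\tau_hE\|_{L^2}$ satisfies
\[
Y^2\leq CY\|\mu Z\|_{L^2}+C|h|\bigl(Y+\|\mu Z\|_{L^2}\bigr).
\]
With $\|\mu Z\|_{L^2}\leq C\|Z\|_{L^4}$ we arrive at
\begin{equation}\label{diffquot}
\|\chi\mu\tau_hE\|_{L^2}\leq C\bigl(\|\chi\tau_hv\|_{L^4}+|h|\bigr).
\end{equation}

We use this estimate twice. First, since $|\tau_h(|E|^2)|\leq\mu|\tau_hE|$, it follows from \eqref{half}, \eqref{diffquot} and Nikolskii's embedding that $E$ is locally bounded in $L^{36/7}$. Thus $D$ is locally bounded in $L^{12/7}$, and $v$ in $W^{2,12/7}\subseteq W^{1,4}$ by \eqref{Poisson}.

Now the right hand side of \eqref{diffquot} is at most $C|h|$. As $\mu\geq r+|E|$, this shows $E\in H^1_{loc}(B_2)$ and gives a local $L^2$ bound on $(r+|E|)\nabla E$. Consequently $|E|^2$ is locally bounded in $H^1\subseteq L^6$. Finally $D\in L^2_{loc}(B_2)$, so that $v\in H^2_{loc}(B_2)$ and $H\in H^1_{loc}(B_2)$.
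\end{proof}

We define the local length scale of the solution by
\[
\rho(x)=\max\Bigl\{r\in(0,r_0]\,:\,r\int_{B_r(x)}|E|^4\leq1\Bigr\}.
\]
Inclusion of balls shows that $\rho$ is Lipschitz with constant one. Since $E\in L^4(\M)$, we have $\inf\rho>0$, and our task is to bound this infimum from below in terms of $\Lambda$. By continuity,
\begin{equation}\label{equality}
\rho(x)\int_{B_{\rho(x)}(x)}|E|^4=1\qquad\text{if }\rho(x)<r_0 .
\end{equation}
Lemma~\ref{lem:local} with $a=1$ shows that $E,H\in H^1_{loc}$, $E\in L^{12}_{loc}$, and
\begin{equation}\label{localest}
r\int_{B_r(x)}\bigl(|E|^4+|H|^2\bigr)+\int_{B_r(x)}|E|\,|\nabla E|\leq C\qquad\text{for }r\leq\rho(x)/2 .
\end{equation}
Both \eqref{equality} and \eqref{localest} are invariant under rescaling, if $\rho$ and $r_0$ are rescaled as lengths.

\subsubsection*{A localized Pohozaev estimate}
We call a ball $B_R(x_0)$ \emph{admissible} if
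\[
\kappa+(x-x_0)\cdot\nabla\kappa\geq\kappa_0/2\quad\text{a.e. in }B_{2R}(x_0)
\]
and, on the torus, $4R<\ell$. By the choice of $c_0$, all balls of radius at most $2r_0$ are admissible. The next lemma says that small scales cannot occur inside a sphere unless they also occur on it. It will be essential that the dependence on $R/g$ is polynomial.

\begin{lemma}\label{lem:gap}
There exists $c_1>0$ such that, if $B_R(x_0)$ is admissible, $0<g\leq R$, and $\rho\geq g$ on $\partial B_R(x_0)$, then
\[
\rho\geq c_1\,g^8/R^7\quad\text{in }B_R(x_0).
\]
\end{lemma}

\begin{proof}
The assumption implies $g\leq r_0$. After rescaling by $g$ about $x_0$, we have $\rho\geq1$ on $\partial B_n$, where $n=R/g\geq1$. Let
\[
B=B_{n+1/2},\qquad S=B\setminus B_n,\qquad I=\int_{B_n}|E|^4 ,
\]
and take $\chi\in C_c^\infty(B;[0,1])$ with $\chi=1$ on $B_n$ and $|\nabla\chi|\leq C$. On the shell $S$ we have $\rho\geq\frac12$. Covering it by $Cn^2$ balls of radius $\frac14$ centered in $S$, we get from \eqref{localest}
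\begin{equation}\label{shell}
\int_S\bigl(|E|^4+|H|^2+|E|^2\bigr)\leq Cn^2 .
\end{equation}
The Lipschitz property of $\rho$ and \eqref{equality} also imply
\begin{equation}\label{inside}
x\in B,\ \rho(x)<\tfrac14\quad\Longrightarrow\quad B_{\rho(x)}(x)\subseteq B_n\ \text{ and }\ \rho(x)\int_{B_{\rho(x)}(x)}|E|^4=1 .
\end{equation}

\emph{First multiplier.} Testing with $\chi E$ and using \eqref{shell}, we obtain
\begin{equation}\label{id1}
\int\chi|H|^2=4\int\chi\kappa F(E)+\int\chi\ip{LE+f}{E}+O(n^2).
\end{equation}
In particular,
\begin{equation}\label{EH}
\int_B\bigl(|E|^2+|H|^2\bigr)\leq C(I+n^3).
\end{equation}

\emph{Second multiplier.} The equation $D=\partial_t^{-1}\curl H$ holds in $L^2_{loc}$. With $X=\chi x$, we multiply it by the compactly supported $L^2$ field
\begin{equation}\label{Lie}
\varphi=(X\cdot\nabla)E+\sum_jE_j\nabla X_j=\nabla(X\cdot E)-X\times\curl E .
\end{equation}
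Note that $\partial_iX_j=\chi\delta_{ij}+x_j\partial_i\chi$, where the last term is $O(n)$ and vanishes outside $S$. The second form of $\varphi$, together with $\curl E=-\partial_tH$ and $\dv H=0$, gives
\[
\begin{aligned}
\int\ip{\partial_t^{-1}\curl H}{\varphi}&=-\int\ip{\curl H}{X\times H}\\
&=\int\Bigl(\tfrac12|H|^2\dv X-\sum_{i,j}\ip{H_i}{H_j}\,\partial_iX_j\Bigr)=\tfrac12\int\chi|H|^2+O(n^3).
\end{aligned}
\]
The first form of $\varphi$, with $F(E)\in W^{1,1}_{loc}$, gives
\[
\begin{aligned}
\int\kappa\ip{N(E)}{\varphi}&=\int\kappa\,X\cdot\nabla(F(E))+4\int\chi\kappa F(E)+O(n^3)\\
&=\int\chi\,(\kappa-x\cdot\nabla\kappa)F(E)+O(n^3).
\end{aligned}
\]
Therefore
\begin{equation}\label{id2}
\tfrac12\int\chi|H|^2=\int\chi\,(\kappa-x\cdot\nabla\kappa)F(E)+\int\ip{LE+f}{\varphi}+O(n^3).
\end{equation}

\emph{Combination.} Eliminating the magnetic energy from \eqref{id1} and \eqref{id2} yields
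\[
2\int\chi\,(\kappa+x\cdot\nabla\kappa)F(E)=\int\ip{LE+f}{2\varphi-\chi E}+O(n^3).
\]
By admissibility, the left hand side is at least $cI$. In the term with $LE$ we use the first form in \eqref{Lie}. In the term with $f$ we use the second one and integrate the gradient by parts. With \eqref{scaled} this gives
\[
I\leq Cn^3+Cn\int_B\bigl(|E|\,|\nabla E|+|E|^2\bigr)+Cn\bigl(\|E\|_{L^2(B)}+\|H\|_{L^2(B)}\bigr).
\]
We have $\int_B|E|^2\leq Cn^{3/2}(I+n^2)^{1/2}$, so \eqref{EH} and Young's inequality lead to
\begin{equation}\label{almost}
I\leq Cn^5+Cn\int_B|E|\,|\nabla E| .
\end{equation}

\emph{Absorption of the gradient term.} Let $\delta\in(0,\frac14]$. By Vitali's lemma there are points $x_i\in B$ such that, with $s_i=\min\{\rho(x_i),\delta\}$, the balls $B_{s_i/10}(x_i)$ are disjoint and the balls $B_{s_i/2}(x_i)$ cover $B$. By \eqref{localest}, the integral in \eqref{almost} is at most $C$ times the number of these points.

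There are at most $C(n/\delta)^3$ indices with $s_i=\delta$. By \eqref{inside}, the number of the remaining ones equals
\[
\sum_{s_i<\delta}s_i\int_{B_{s_i}(x_i)}|E|^4=\int_{B_n}|E|^4\sum_{s_i<\delta}s_i1_{B_{s_i}(x_i)}\leq C\delta I .
\]
For the last step, note that by disjointness a given point lies in at most $C$ balls $B_{s_i}(x_i)$ with $s_i$ in a given dyadic interval, and sum the geometric series. Thus
\[
I\leq Cn^5+Cn^4\delta^{-3}+Cn\delta I .
\]
Choosing $\delta=c/n$ with $c$ small, we conclude that $I\leq Cn^7$. By \eqref{inside}, $\rho\geq\min\{\frac14,\frac1I\}\geq c_1n^{-7}$ in $B_n$. Undoing the scaling proves the lemma.
\end{proof}

\subsubsection*{The length of the concentration set}
We consider the set of approximate local minima of $\rho$,
\[
\mathcal{A}=\bigl\{x\in\M\,:\,\rho(x)<r_0\ \text{ and }\ \rho\geq\rho(x)/2\text{ in }B_{2\rho(x)}(x)\bigr\}.
\]
The distance to the empty set is understood to be infinite.

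\begin{lemma}\label{lem:cores}
We have
\begin{align}
&\int_{B_{\rho(x)}(x)}|E|^2\geq c\,\rho(x)&&\text{for all }x\in\mathcal{A},\label{coremass}\\
&\rho(x)\geq\min\{r_0,\tfrac14\dist(x,\mathcal{A})\}&&\text{for all }x\in\M.\label{coredist}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in\mathcal{A}$ and $r=\rho(x)$. The ball $B_{2r}(x)$ is covered by a fixed number of balls of radius $r/2$ centered in it, and the integral of $|E|^4$ over each of them is at most $2/r$. Hence Lemma~\ref{lem:local} applies with an absolute constant $a$. By \eqref{equality},
\[
1=\|E_r\|_{L^4(B_1)}\leq\|E_r\|_{L^2(B_1)}^{2/5}\|E_r\|_{L^{12}(B_1)}^{3/5}\leq C\Bigl(\frac1r\int_{B_r(x)}|E|^2\Bigr)^{1/5},
\]
which is \eqref{coremass}.

If $\rho(x)<r_0$ and $x\notin\mathcal{A}$, there is a point within distance $2\rho(x)$ at which $\rho$ is smaller than $\rho(x)/2$. Since $\inf\rho>0$, repeating this step leads to a point of $\mathcal{A}$ after finitely many moves. Their total length is at most $4\rho(x)$, which proves \eqref{coredist}.
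\end{proof}

By \eqref{coremass}, the set $\mathcal{A}$ can be covered by balls with a bounded sum of radii. These balls could be tiny and densely scattered, though. The following lemma removes this possibility. A ball in $\Tl$ means the projection of a Euclidean ball.

\begin{lemma}\label{lem:cover}
The set $\mathcal{A}$ is covered by finitely many closed balls $\overline{B}_{R_j}(z_j)$ with
\[
R_j\geq r_0\quad\text{for all }j,\qquad\sum_jR_j\leq C\|E\|_{L^2(\M)}^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\mathcal{A}\neq\emptyset$. Vitali's lemma provides points $x_i\in\mathcal{A}$ such that, with $\rho_i=\rho(x_i)$, the balls $B_{\rho_i}(x_i)$ are disjoint and the balls $B_{5\rho_i}(x_i)$ cover $\mathcal{A}$. By \eqref{coremass},
\begin{equation}\label{sumrho}
\sum_i\rho_i\leq C\|E\|_{L^2(\M)}^2 .
\end{equation}
Since $\inf\rho>0$, there are only finitely many indices. Fix $K\geq5$ with $K>2^{31}/c_1$.

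We group the indices into clusters by an iterative procedure. At each stage, every index carries a weight $w_i\geq K\rho_i$. To every cluster $\mathcal{C}$ belongs a closed ball of radius $\sum_{i\in\mathcal{C}}w_i$ that contains $B_{5\rho_i}(x_i)$ for all $i\in\mathcal{C}$. In particular, the balls of the clusters cover $\mathcal{A}$. Initially the clusters are singletons, with $w_i=K\rho_i$ and balls $\overline{B}_{w_i}(x_i)$.

Call a cluster \emph{small} if its radius is less than $r_0$. As long as small clusters exist, we select among them one of minimal cardinality. Let $\mathcal{C}$ be this cluster, $m$ its cardinality, $\overline{B}_R(z)$ its ball, and $d=Rm^{-1/8}$. We claim that the ball of some other cluster has distance at most $d$ from $\overline{B}_R(z)$.

If this were false, the sphere $\partial B_{R+d/2}(z)$ would have distance at least $d/2$ from $\mathcal{A}$. (On the torus, the periodic copies of $\overline{B}_R(z)$ are farther away, since $R<1$ and $\ell\geq10$.) By \eqref{coredist}, $\rho\geq d/8$ on this sphere. As $R+d/2\leq2R<2r_0$, Lemma~\ref{lem:gap} would give
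\[
\min_{i\in\mathcal{C}}\rho_i\geq c_1\frac{(d/8)^8}{(2R)^7}=\frac{c_1}{2^{31}}\frac Rm\geq\frac{c_1K}{2^{31}}\min_{i\in\mathcal{C}}\rho_i ,
\]
contradicting the choice of $K$. This proves the claim.

We now multiply the weights of all $i\in\mathcal{C}$ by $1+m^{-1/8}$ and unite $\mathcal{C}$ with a cluster given by the claim. The ball of the latter meets $\overline{B}_{R+d}(z)$. Two intersecting closed balls lie in a ball whose radius is the sum of their radii, so the united cluster has a ball as required. Each step reduces the number of clusters, hence the procedure ends with no small cluster left.

It remains to bound the final weights. Suppose that $w_i$ is increased while $i$ belongs to a cluster of cardinality $m$. If the other cluster in this step is not small, then $i$ never belongs to a small cluster again, and $w_i$ does not change any more. If the other cluster is small, it has at least $m$ elements by minimality, so the united cluster has at least $2m$. Thus the $k$-th increase of $w_i$ takes place at a cardinality of at least $2^{k-1}$, and in the end
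\[
w_i\leq K\rho_i\prod_{k=0}^\infty\bigl(1+2^{-k/8}\bigr)\leq C\rho_i .
\]
Together with \eqref{sumrho}, this proves the lemma.
\end{proof}

\subsubsection*{A uniform lower bound on the length scale}
By Lemma~\ref{lem:cover} and \eqref{mass}, there is a constant $C_1\geq\max\{1,R_\kappa\}$ such that
\[
R_*:=C_1(1+\Lambda^2)>10\sum_jR_j .
\]
We set $C_*=25C_1$, so that $\ell\geq25R_*$ on the torus.

Let $x_0\in\R^3$ and let $\mathcal{I}\subseteq(0,6R_*)$ be an interval of length $R_*$. The radii $R\in\mathcal{I}$ for which $\partial B_R(x_0)$ meets $\overline{B}_{5R_j}(z_j)$ form a set of measure at most $10R_j$. This is also true on the torus, where at most one periodic copy of this ball meets $B_{6R_*}(x_0)$. Hence for some $R\in\mathcal{I}$ the sphere misses all these balls, and so has distance at least $4r_0$ from $\mathcal{A}$. By \eqref{coredist},
\begin{equation}\label{goodsphere}
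\rho=r_0\quad\text{on }\partial B_R(x_0).
\end{equation}

Now let $x\in\R^3$, with $x\in Q_\ell$ in the periodic case. If $|x|\leq5R_*$, we take $x_0=0$ and $\mathcal{I}=(5R_*,6R_*)$. The resulting ball is admissible by \eqref{nontrap}. If $|x|>5R_*$, we take $x_0=x$ and $\mathcal{I}=(R_*,2R_*)$. Then $\kappa$ is constant on $B_{2R}(x_0)$, and the ball is again admissible. In both cases $x\in B_R(x_0)$, so \eqref{goodsphere} and Lemma~\ref{lem:gap} give
\begin{equation}\label{rhostar}
\rho(x)\geq\frac{c_1r_0^8}{(6R_*)^7}\geq c(1+\Lambda)^{-20}=:2s .
\end{equation}
Thus Lemma~\ref{lem:local} applies with $r=s$ and $a=1$ at every point. This yields the asserted local $H^1$ bound.

\subsubsection*{The global energy bound}
Let $E=v+G$ be the Helmholtz decomposition in $L^2(\M)\cap L^4(\M)$, with $\dv v=0$ and $G$ a gradient. By \eqref{mass}, $\|v\|_{L^2}+\|G\|_{L^2}\leq C\Lambda$. By \eqref{second}, $\Delta v=\partial_t^2D$. Lemma~\ref{lem:local} gives $\|N(E)\|_{L^2(B_s(x))}\leq Cs^{-3/2}$ for all $x$. The interior $H^2$ estimate and \eqref{rhostar} therefore imply
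\[
\|v\|_{L^\infty}\leq C\Bigl(s^{-3/2}\|v\|_{L^2}+s^{1/2}\sup_x\|D\|_{L^2(B_s(x))}\Bigr)\leq C(1+\Lambda)^{31}.
\]
Since $G\in W(\M)$ is curl-free, \eqref{weak} gives $\int\ip{D}{G}=0$. Hence
\[
c\|E\|_{L^4}^4\leq\int\kappa\ip{N(E)}{E}=\int\kappa\ip{N(E)}{v}-\int\ip{LE+f}{G}\leq C\|E\|_{L^4}^3\|v\|_{L^4}+C\Lambda^2 ,
\]
and so
\[
\|E\|_{L^4}^4\leq C\|v\|_{L^\infty}^2\|v\|_{L^2}^2+C\Lambda^2\leq C\Lambda^2(1+\Lambda)^{62}.
\]
Finally, $\varphi=E$ in \eqref{weak} yields $\|H\|_{L^2}^2\leq C(\|E\|_{L^4}^4+\Lambda^2)$. This establishes \eqref{enest} and completes the proof of Theorem~\ref{thm:apriori}.\qed

\section{Existence; proof of Theorems~\ref{thm:torus} and \ref{thm:existence}}\label{sec:existence}

\subsubsection*{Elimination of the gradient part}
We first work on $\Tl$ under the assumptions of Theorem~\ref{thm:torus}. Let
\[
\mathcal{X}=\{v\in L^4(\Tl;V):\dv v=0\},\qquad\mathcal{G}=\{\nabla\phi:\phi\in W^{1,4}(\Tl;V_0)\},
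\]
so that $L^4(\Tl;V)=\mathcal{X}\oplus\mathcal{G}$. The map $\mathcal{N}(E)=LE+\kappa N(E)$ from $L^4$ to $L^{4/3}$ is odd, continuous and bounded on bounded sets. By \eqref{Lprop} and \eqref{Nprop},
\begin{equation}\label{monotone}
\int\ip{\mathcal{N}(E_1)-\mathcal{N}(E_2)}{E_1-E_2}\geq c\|E_1-E_2\|_{L^4}^4 .
\end{equation}
For $(\theta,v)\in[0,1]\times\mathcal{X}$, the Browder-Minty theorem on $\mathcal{G}$ thus yields a unique field $E(\theta,v)\in v+\mathcal{G}$ such that
\[
D(\theta,v):=\mathcal{N}(E(\theta,v))+\theta f
\]
is divergence-free. Writing $E_i=E(\theta_i,v_i)=v_i+G_i$, we get from \eqref{monotone}
\[
c\|E_1-E_2\|_{L^4}^4\leq\int\ip{\mathcal{N}(E_1)-\mathcal{N}(E_2)}{v_1-v_2}-(\theta_1-\theta_2)\int\ip{f}{G_1-G_2}.
\]
The choice $(\theta_2,v_2)=(0,0)$, for which $E_2=0$, shows that $E(\cdot,\cdot)$ maps bounded sets to bounded subsets of $L^4$. The same inequality then gives continuity. By uniqueness, $E(0,\cdot)$ is odd.

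\subsubsection*{The fixed point argument}
Define
\[
\mathcal{T}:[0,1]\times\mathcal{X}\to\mathcal{X},\qquad\mathcal{T}(\theta,v)=(1-\Delta)^{-1}\bigl(v-\partial_t^2D(\theta,v)\bigr).
\]
This map is continuous, and it takes bounded sets to precompact ones because $W^{2,4/3}(\Tl)$ embeds compactly into $L^4(\Tl)$. Moreover, $\mathcal{T}(0,\cdot)$ is odd.

Let $v=\mathcal{T}(\theta,v)$ and $E=E(\theta,v)$. Then $\curl E=\curl v\in L^{12/5}\subseteq L^2$ and
\[
\curl\curl E=-\Delta v=-\partial_t^2D(\theta,v).
\]
So $E$ is a finite energy solution with current $\theta J$. Theorem~\ref{thm:apriori} bounds $E$, and hence its projection $v$, in $L^4$, uniformly in $\theta$. If $\theta=0$, then $E=0$ by \eqref{Poynting}.

The theorems of Leray-Schauder and Borsuk now give a compact connected set of fixed points that joins $(0,0)$ to $\theta=1$. Its image under $(\theta,v)\mapsto(\theta,E(\theta,v))$ has the properties claimed in Theorem~\ref{thm:torus}.\qed

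\subsubsection*{Passage to the whole space}
Let $J$ be as in Theorem~\ref{thm:existence}. The periodic extension $J_\ell$ of $\eta_\ell J$ satisfies \eqref{Lambda} on $\Tl$ with
\[
\Lambda=2\|J\|_{L^2(\R^3)}+\|\dv J\|_{L^2(\R^3)}.
\]
For each integer $\ell\geq C_*(1+\Lambda^2)$, Theorem~\ref{thm:torus} provides a continuum of solutions with currents $\theta J_\ell$. We restrict these solutions to $Q_\ell$ and extend them by zero. This gives compact connected sets
\[
\mathcal{K}_\ell\subseteq[0,1]\times L^2(\R^3;V)
\]
that contain $(0,0)$ and meet $\theta=1$.

We claim that $\bigcup_\ell\mathcal{K}_\ell$ is precompact. Fix $R\geq1$ and let $\ell>4R$, which omits only finitely many of the compact sets $\mathcal{K}_\ell$. By Theorem~\ref{thm:apriori}, the fields in $\mathcal{K}_\ell$ are bounded in $H^1(B_{2R}(0))$ uniformly in $\ell$. To control their tails, we use \eqref{Poynting} with a function $\eta:\Tl\to[0,1]$ that vanishes on $B_R(0)$, equals one on $Q_\ell\setminus B_{2R}(0)$ and satisfies $|\nabla\eta|\leq1/R$. With \eqref{enest} we obtain
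\[
\int_{Q_\ell\setminus B_{2R}(0)}|E|^2\leq C(\Lambda)\Bigl(\|J\|_{L^2(\R^3\setminus B_R(0))}+\frac1R\Bigr).
\]
The right hand side tends to zero as $R\to\infty$, so the claim follows from Rellich's theorem.

The nonempty compact subsets of a compact metric space form a compact space in the Hausdorff metric, and Hausdorff limits of connected compact sets are connected. A subsequence of $(\mathcal{K}_\ell)$ therefore converges to a compact connected set $\mathcal{K}$ that contains $(0,0)$ and meets $\theta=1$.

Let $(\theta,E)\in\mathcal{K}$ be the limit of $(\theta_\ell,E_\ell)\in\mathcal{K}_\ell$ along this subsequence. By \eqref{enest} and weak lower semicontinuity on bounded sets, $E\in W(\R^3)$. The fields $E_\ell$ converge in $L^2$ and are bounded in $L^4$. Hence they converge in $L^3$, and $N(E_\ell)\to N(E)$ in $L^1$. On any fixed ball, the periodic coefficients and the current $J_\ell$ coincide with the original ones for large $\ell$. We can thus pass to the limit in \eqref{second} in the sense of distributions, and $E$ is a finite energy solution on $\R^3$ with current $\theta J$. This proves Theorem~\ref{thm:existence}.\qed

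\begin{thebibliography}{99}

\bibitem{AssylbekovZhou}
Y.~M. Assylbekov, T.~Zhou, Direct and inverse problems for the nonlinear time-harmonic Maxwell equations in Kerr-type media, J. Spectr. Theory 11 (2021) 1--38.

\bibitem{BDPR}
T.~Bartsch, T.~Dohnal, M.~Plum, W.~Reichel, Ground states of a nonlinear curl-curl problem in cylindrically symmetric media, NoDEA Nonlinear Differential Equations Appl. 23 (2016), Art. 52.

\bibitem{BartschMederski}
T.~Bartsch, J.~Mederski, Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain, Arch. Ration. Mech. Anal. 215 (2015) 283--306.

\bibitem{BFT}
G.~Baruch, G.~Fibich, S.~Tsynkov, Simulations of the nonlinear Helmholtz equation: arrest of beam collapse, nonparaxial solitons and counter-propagating beams, Opt. Express 16 (2008) 13323--13329.

\bibitem{BenciFortunato}
V.~Benci, D.~Fortunato, Towards a unified field theory for classical electrodynamics, Arch. Ration. Mech. Anal. 173 (2004) 379--414.

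\bibitem{BojarskiIwaniec}
B.~Bojarski, T.~Iwaniec, $p$-harmonic equation and quasiregular mappings, Banach Center Publ. 19 (1987) 25--38.

\bibitem{Boyd}
R.~W. Boyd, Nonlinear Optics, 3rd ed., Academic Press, 2008.

\bibitem{CEW}
H.~Chen, G.~Ev\'equoz, T.~Weth, Complex solutions and stationary scattering for the nonlinear Helmholtz equation, SIAM J. Math. Anal. 53 (2021) 2349--2372.

\bibitem{CGT}
R.~Y. Chiao, E.~Garmire, C.~H. Townes, Self-trapping of optical beams, Phys. Rev. Lett. 13 (1964) 479--482.

\bibitem{Deimling}
K.~Deimling, Nonlinear Functional Analysis, Springer, 1985.

\bibitem{Fibich}
G.~Fibich, The Nonlinear Schr\"odinger Equation: Singular Solutions and Optical Collapse, Springer, 2015.

\bibitem{Jerrard}
R.~L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, SIAM J. Math. Anal. 30 (1999) 721--746.

\bibitem{Kaltenbacher}
B.~Kaltenbacher, Well-posedness of the time-periodic Jordan-Moore-Gibson-Thompson equation, arXiv preprint, 2024.

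\bibitem{Mandel}
R.~Mandel, Uncountably many solutions for nonlinear Helmholtz and curl-curl equations, Adv. Nonlinear Stud. 19 (2019) 569--593.

\bibitem{MandelReichel}
R.~Mandel, W.~Reichel, A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato-Lefever equation, SIAM J. Appl. Math. 77 (2017) 315--345.

\bibitem{Mawhin}
J.~Mawhin, Leray-Schauder degree: a half century of extensions and applications, Topol. Methods Nonlinear Anal. 14 (1999) 195--228.

\bibitem{Mederski}
J.~Mederski, Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity, Arch. Ration. Mech. Anal. 218 (2015) 825--861.

\bibitem{Pohozaev}
S.~I. Pohozaev, Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$, Soviet Math. Dokl. 6 (1965) 1408--1411.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner, P.~Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems, Duke Math. J. 139 (2007) 555--579.

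\bibitem{Sandier}
E.~Sandier, Lower bounds for the energy of unit vector fields and applications, J. Funct. Anal. 152 (1998) 379--403.

\end{thebibliography}

\end{document}
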